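# An exact criterion for the reversal of a Feshbach resonance by bound state self-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bound state coupled to a scattering continuum acquires a self-energy, which bends the trajectory of a magnetic Feshbach resonance in the plane of collision energy and field. A collider experiment with potassium and rubidium found a trajectory that reverses direction, and attributed this to a virtual state. Here we determine when such a reversal occurs. In the two-channel quantum-defect model, we prove that the s-wave self-energy for any attractive tail of even inverse powers is a sum over bound levels and a positive continuum of virtual levels, with no virtual-state pole. For the van der Waals tail this gives bounds valid at every collision energy. Whenever $a_{\rm bg}\le\bar a$ or $s_{\rm res}\le2.17$, the trajectory is non-monotonic if and only if $s_{\rm res}(1.4589\ldots-a_{\rm bg}/\bar a)>1$. A negative background scattering length is thus neither necessary nor sufficient for a reversal.

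---

A Feshbach resonance appears when colliding atoms are coupled to a molecular state. The same coupling lets the molecule dissociate and re-form, which shifts its energy by $\delta E(E)$ and gives it a width $\Gamma(E)$. At collision energy $E$ the resonant field obeys

$$\delta\mu\,[B_{\rm res}(E)-B_c]=E-\delta E(E),\tag{1}$$

where $\delta\mu$ is the difference in magnetic moments and $B_c$ is the field at which the bare state crosses threshold. Any curvature of $B_{\rm res}(E)$ is therefore a signature of self-interaction.

Thomas *et al.* [1] measured this trajectory for the 546 G resonance of $^{40}$K+$^{87}$Rb and found a minimum near 75 μK. Following Marcelis *et al.* [2], they explained it by the virtual state that accompanies a negative background scattering length $a_{\rm bg}$. Quantum-defect theory expresses the trajectory through functions of the long-range potential [3,4]. These have been evaluated for individual resonances by Frye and Hutson [5], who also found a reversed slope at large negative $a_{\rm bg}$, and by Chilcott *et al.* [6]. Naidon [7] showed that this theory leaves an additive constant in $\delta E$ unobservable. The shape of the trajectory is observable, but to our knowledge it has been determined only by threshold expansions, pole approximations and case-by-case computation.

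In this study, we establish a positivity property of the self-energy that controls the entire trajectory. It yields a necessary and sufficient condition for a reversal, confines the energies at which one can occur, and bounds the self-energy remaining at any finite energy.

## Results

**System under study.** We consider an isolated, elastic s-wave resonance and set $\hbar^2/2m=1$, where $m$ is the reduced mass. Beyond a radius $R$ the open-channel potential is

$$V(r)=-\sum_{j=2}^{j_{\max}}c_j\,r^{-2j},\qquad c_j\ge0,\quad V\not\equiv0 .$$

This covers ion–atom tails and the usual $C_6,C_8,C_{10}$ series. We make the standard quantum-defect assumptions [3,7]: the coupling acts at $r<R$, and the open-channel solutions there do not depend on energy. We take $a_{\rm bg}$ to be finite. All results below are exact within this model.

Write $E=k^2=-\kappa^2$, with collisions at $\kappa=-ik$. Let $f(r,\kappa)\sim e^{-\kappa r}$ be the Jost solution, and let $W[g,h]=gh'-g'h$. Inside $R$, let $\psi$ be the regular solution and $\tilde\psi$ a second real solution with $W[\psi,\tilde\psi]=1$. The background Green's function is $\psi(r_<)f(r_>)/W[\psi,f]$. The complex self-energy $\Sigma=\delta E-i\Gamma/2$ is then

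$$\Sigma(\kappa)=\Sigma_0-\gamma\,\frac{W[f,\tilde\psi]}{W[f,\psi]}\bigg|_{r=R},\tag{2}$$

where $\Sigma_0$ is a real constant and $\gamma>0$ is the squared overlap of the coupling with $\psi$.

**Spectral decomposition.** Causality fixes the sign of $\operatorname{Im}\Sigma$ on the physical sheet, $\operatorname{Re}\kappa>0$. Our first result extends this to the unphysical sheet. The flux $J=-\operatorname{Im}(f^*f')$ satisfies, at every $r>0$,

$$J>0\quad(\operatorname{Im}\kappa>0),\qquad J=\xi\,\tau(\xi)>0\quad(\kappa=-\xi+i0,\ \xi>0),\tag{3}$$

where the function $\tau$, constructed in Methods, obeys

$$\tau(\xi)\ge2\pi\sum_jc_j\frac{(2\xi)^{2j-2}}{(2j-1)!}.\tag{4}$$

It follows that the Jost function $W[f,\psi]$ has no zeros for $|\arg\kappa|\le\pi$ other than the open-channel bound levels $\kappa_n>0$. In particular, there is no virtual-state pole. It also follows that

$$\delta E(E)=\delta E(0)+\int_0^\infty\frac{E\,\varrho(\xi)\,d\xi}{\xi(\xi^2+E)}-\sum_n\frac{E\,Z_n}{\kappa_n(\kappa_n^2+E)},\tag{5}$$

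with weights $Z_n>0$ and density

$$\varrho(\xi)=\frac{\gamma\,\xi\,\tau(\xi)}{\pi\,|W[f,\psi]|^2_{\kappa=-\xi+i0}}>0 .$$

The integral is a continuum of virtual levels, present for either sign of $a_{\rm bg}$. At every energy it lowers the slope of Eq. (1), and each bound level raises that slope.

**Van der Waals interaction.** We now take a pure $-C_6/r^6$ tail and the usual limit $R\to0$ at fixed $a_{\rm bg}$. Lengths are in units of the mean scattering length $\bar a$ [8], and energies in units of $\bar E=\hbar^2/2m\bar a^2$. Then $V=-b/r^6$ with $b=[\Gamma(\tfrac14)^2/2\pi]^4=19.157\ldots$, where $\Gamma(\tfrac14)$ is Euler's function.

Let $s_{\rm res}$ be the resonance strength [9], and put $t=\tan\theta=1-a_{\rm bg}/\bar a$. Equation (2) takes the known form [3,7]

$$\Sigma=\Sigma_0+\frac{s_{\rm res}}{\cot\phi+t}=\delta E_\infty+\frac{s_{\rm res}}{1+t^2}\tan(\phi-\theta),\tag{6}$$

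where $\delta E_\infty$ is a real constant. The universal phase $\phi(\kappa)$ is $\pi$ times the quantization function of the tail [10].

On the collision axis we write $\phi(-ik)=u-iv$. We prove that

$$\phi(\kappa)=\frac{\kappa}{\pi}\int_0^\infty\frac{\omega(\xi)\,d\xi}{\xi(\xi+\kappa)},\qquad\omega=\tfrac14\ln\!\left[1+\tau\,(1-e^{-4v})\right]>0,\tag{7}$$

with $v$ evaluated at $k=\xi$. For all $E>0$ this leads to

$$0<u\le m_1E,\qquad\frac{k}{1+2E/3}\le v\le k,\qquad e^{2v}\ge\sqrt{2+16E^2}-1,\tag{8}$$

where $m_1=\Gamma(\tfrac14)^4/12\pi^2-1=0.4589\ldots$

**Criterion for a reversal.** Write the slope of the trajectory as $\delta\mu\,dB_{\rm res}/dE=1-s_{\rm res}F(E)$. Our central inequality is

$$F(0)=m_1+t,\qquad F(E)<m_1+\max(t,0)\quad\text{for all }E>0.\tag{9}$$

The threshold value also follows from known low-energy expansions [4,11]. The new statement is the bound at all energies.

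Since $F\to0$ at high energy, the trajectory is non-monotonic exactly when $s_{\rm res}\sup F>1$. Hence, **if $a_{\rm bg}\le\bar a$ or $s_{\rm res}\le1/m_1=2.178\ldots$, the trajectory is non-monotonic if and only if**

$$\boxed{\;s_{\rm res}\left(\frac{\Gamma(\frac14)^4}{12\pi^2}-\frac{a_{\rm bg}}{\bar a}\right)>1.\;}\tag{10}$$

For $a_{\rm bg}\le\bar a$ the slope is lowest at threshold, so a trajectory that starts forwards never turns back.

For $a_{\rm bg}>\bar a$ and $s_{\rm res}>1/m_1$, Eq. (10) remains sufficient. It cannot always be necessary there, because we also prove that *every* $a_{\rm bg}$ produces a reversal once $s_{\rm res}$ is large enough. For any parameters, a turning point can occur only where

$$\frac{2E\sinh^2v}{v}\le\frac{s_{\rm res}}{1+t^2}.\tag{11}$$

**Application to $^{40}$K+$^{87}$Rb.** The 546 G resonance has $a_{\rm bg}=-189$ Bohr radii and $s_{\rm res}=1.96$ [9]. With $\bar a=68.8$ Bohr radii and $\bar E/k_B\approx670$ μK, we have $t=3.75$. The left side of Eq. (10) is 8.2, so the trajectory starts with slope $-7.2/\delta\mu$. At the same $a_{\rm bg}$, any resonance with $s_{\rm res}<0.23$ would be monotonic at all energies.

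For $E\ge0.18$, Eq. (8) gives $v>0.378$. The left side of Eq. (11) then exceeds 0.14, while the right side is 0.13. All turning points therefore lie below about 120 μK, consistent with the observed minimum [1].

The gap between the trajectory and its linear asymptote follows from Eq. (6):

$$\delta E(E)-\delta E_\infty=\frac{s_{\rm res}}{1+t^2}\,\frac{\sin2(u-\theta)}{\cosh2v+\cos2(u-\theta)}=\frac{\Gamma(E)}{2}\,\frac{\sin2(u-\theta)}{\sinh2v}.\tag{12}$$

Together with Eq. (8), this brackets the gap from a width measured at a single energy, without extrapolation. At 300 μK, the highest energy of Ref. [1], Eq. (8) gives $0<u<0.207$ and $0.516\le v\le0.671$. Between 11% and 22% of the threshold gap therefore remains at that energy.

## Discussion

Equation (10) replaces the sign of $a_{\rm bg}$ as the condition for a reversal. A resonance with $a_{\rm bg}=\bar a/2$ reverses once $s_{\rm res}>1.05$, although no virtual state lies near threshold. Conversely, a sufficiently narrow resonance stays monotonic for any given negative $a_{\rm bg}$. Both predictions can be tested by the method of Ref. [1].

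The virtual-state pole of Ref. [2] belongs to a potential cut off at finite range. With the tail retained, it is an approximation to a peak in the density $\varrho$. The absence of a pole on the negative $\kappa$ axis does not even require the quantum-defect assumption. The exact regular solution is real there, so it cannot be proportional to a solution that carries flux. Our s-wave result complements that of Gantenberg and Kaplan [12], who found families of off-axis poles in higher partial waves.

We have not obtained the critical strength in closed form for $a_{\rm bg}>\bar a$; there we show that it is finite and at least $1/m_1$. The constant in Eq. (10) is specific to the $C_6$ tail, whereas Eq. (5) also holds with higher dispersion terms. Neither result determines $\delta E_\infty$, in agreement with Ref. [7].

## Methods

**Continuation of the Jost solution.** We use a rotated integration path, a standard device for analytic potentials [13]. For $\operatorname{Im}\kappa\ge0$, write $f=e^{-\kappa r}h$, where

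$$h(r)=1+\int_r^{r-i\infty}\frac{1-e^{-2\kappa(r'-r)}}{2\kappa}\,V(r')h(r')\,dr'.$$

The fraction is bounded by $\min(|r'-r|,1/|\kappa|)$, so the iteration converges. The solution is analytic in the upper half $\kappa$-plane and continuous on its closure. For $\kappa\ge0$ it is the usual real Jost solution, and the lower half-plane follows by conjugation.

As $r\to\infty$, we have $h\to1$ and $h'\to0$ uniformly in $\kappa$. As $|\kappa|\to\infty$, $h\to1$ and $h'$ stays bounded, uniformly for $r$ bounded away from zero.

**Flux on the cut.** Following Martin's Laplace method [14], write $h=1+\int S(y)e^{2\kappa ry}dy$ along a ray from the origin on which $\operatorname{Re}(\kappa y)<0$. The equation $h''-2\kappa h'=Vh$ becomes

$$y(1-y)S(y)=N(y)\equiv K(y)+\int_0^yK(y-y')S(y')\,dy',$$

$$K(y)=\sum_jc_j\frac{(2\kappa)^{2j-2}y^{2j-1}}{(2j-1)!}.$$

This Volterra equation depends only on $\kappa^2$. Its solution is analytic off $[1,\infty)$. It grows more slowly than any exponential, because the factor $1/y(1-y)$ makes the iteration a contraction at large $|y|$ in any norm with weight $e^{-\epsilon|y|}$. Since $K=O(y^3)$, the value $N(1)$ is finite and $S-N(1)/(1-y)$ is bounded near $y=1$.

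For $\kappa^2=\xi^2>0$, every iterate is positive on $(0,1)$. Hence $\tau(\xi)\equiv2\pi N(1)\ge2\pi K(1)$, which is Eq. (4). Also $\tau=O(K(1))$ as $\xi\to0$.

Let $f_\pm=f(r,\xi e^{\pm i\pi})$ and $f_0=f(r,\xi)$. The contours for $f_+$ and $f_-$ run just above and just below the positive $y$ axis. Their difference is a clockwise loop around $[1,\infty)$, dominated at large $r$ by the pole at $y=1$. Thus $f_+-f_-=2\pi iN(1)e^{-\xi r}[1+o(1)]$. This difference solves the radial equation, so

$$f_+-f_-=i\tau f_0.\tag{13}$$

We have $f_-=f_+^*$ for real $r$, and $W[f_+,f_0]=-2\xi$ from the behaviour at $r-i\infty$. Therefore $J=-\tfrac{\tau}{2}W[f_+,f_0]=\xi\tau$, the second part of Eq. (3).

**Flux in the half-plane.** Consider

$$D(\kappa,r)=-e^{\kappa r}\,\frac{f'-if}{\kappa+i}=h-\frac{h'}{\kappa+i}.$$

A zero of $D$ requires $f'=if\ne0$, and hence $J=-|f|^2<0$. On the real $\kappa$ axis we have $J\ge0$, so $D$ has no zeros there. Moreover, $D\to1$ as $|\kappa|\to\infty$. By the argument principle, the number of zeros in the upper half-plane is independent of $r$. That number is zero, because $D\to1$ uniformly as $r\to\infty$.

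The ratio $(f'+if)/(f'-if)$ is therefore analytic and bounded in the half-plane. Since

$$|f'-if|^2-|f'+if|^2=4J,$$

its modulus is at most one on the real axis, and less than one on the negative part. The maximum principle gives $J>0$ inside, which completes Eq. (3).

**Representation of the self-energy.** Where $J\neq0$, $f$ is not proportional to the real solution $\psi$, so $W[f,\psi]\ne0$. Equation (2) gives $\operatorname{Im}\Sigma=\gamma J/|W[f,\psi]|^2$, which is positive in the upper half-plane.

By Nevanlinna's theorem [15], an analytic function with non-negative imaginary part there has the form

$$\alpha_0+\alpha_1\kappa+\int_{\mathbb R}\left(\frac1{x-\kappa}-\frac{x}{1+x^2}\right)d\sigma(x).\tag{14}$$

Here $\alpha_0$ is real, $\alpha_1\ge0$, and $\pi\sigma$ is the boundary measure of the imaginary part.

For $\Sigma$, the measure has density $\varrho(\xi)=O(\xi^3)$ at $x=-\xi\to0$, and atoms $Z_n$ at the poles $x=\kappa_n$. It has no atom at zero because $a_{\rm bg}$ is finite. Taking the real part at $\kappa=\pm ik$ and subtracting the threshold value gives Eq. (5).

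**The van der Waals phase.** Put $\zeta=\sqrt b/2r^2$. Let $\psi_0\sim r$ and $\psi_1\sim1$ be the zero-energy solutions proportional to $\sqrt r$ times the Bessel functions of $\zeta$ of order $-\tfrac14$ and $\tfrac14$. As $r\to0$ [8],

$$\psi_0-\lambda\psi_1\propto r^{3/2}\cos(\zeta-3\pi/8-\phi),\qquad\lambda=1+\cot\phi .$$

Define $\phi(\kappa)$ by requiring $f$ to have this form. Choosing $\psi=\psi_0-a_{\rm bg}\psi_1$ and $\tilde\psi=-\psi_1$ in Eq. (2) gives Eq. (6). The threshold law $\Gamma/2\to\gamma k$ identifies $\gamma=s_{\rm res}$.

Now write $f=A_+\chi_++A_-\chi_-$, where the solutions $\chi_\pm\sim b^{-1/4}r^{3/2}e^{\pm i\zeta}$ are entire in $\kappa^2$. Then

$$e^{2i\phi}=e^{-3\pi i/4}A_-/A_+,\qquad\lim_{r\to0}J=|A_+|^2-|A_-|^2.$$

The two coefficients cannot vanish together. By Eq. (3), $A_+$ therefore has no zeros for $\operatorname{Im}\kappa\ge0$.

The radial equation is invariant under $(r,\kappa)\to(-ir,i\kappa)$. Symmetries of this kind underlie the functional relations for the generalized Mathieu equation [16]. Comparing asymptotic forms gives $f(-ir,i\kappa)=f(r,\kappa)$ and $\chi_+(-ir,i\kappa)=e^{-3\pi i/4}\chi_-(r,\kappa)$. Taking Wronskians, with $W[\chi_+,\chi_-]=2i$, we obtain

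$$A_-(i\kappa)=e^{3\pi i/4}A_+(\kappa).\tag{15}$$

Thus $A_-\ne0$ in the closed second quadrant, and we may set $\phi(0)=0$. On the positive axis $|A_-|=|A_+|\neq0$.

A zero of $A_-$ in the open first quadrant would make $f$ decay at both ends of the ray $r=e^{-i\pi/4}\rho$. On this ray $f_{\rho\rho}=(b\rho^{-6}-i\kappa^2)f$. Multiplying by $f^*$ and integrating gives $i\kappa^2>0$, which is impossible in that quadrant.

Hence $\phi$ is analytic in the upper half-plane and continuous on its closure. It satisfies $\operatorname{Im}\phi\ge0$ and is real for $\kappa\ge0$. The LeRoy–Bernstein law [10,17], $\phi\sim C\kappa^{2/3}$ as $\kappa\to+\infty$ with $C>0$, excludes a linear term. Equation (14) then gives the integral in Eq. (7), with $\omega(\xi)=\operatorname{Im}\phi(-\xi+i0)$.

To find $\omega$, let $a_j=|A_+(i^j\xi)|$. Equation (15) gives $e^{2v}=a_1/a_0$ and $e^{2\omega}=a_2/a_1$. The flux is independent of $r$ when $\kappa^2$ is real, so

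$$a_1^2-a_0^2=\xi,\qquad a_2^2-a_1^2=\xi\tau .$$

These relations complete Eq. (7).

The coefficients of $\chi_+$ in $f_+$, $f_-$ and $f_0$ have moduli $a_2$, $a_1$ and $a_0$. Equation (13) and the triangle inequality thus give $|\tau a_0-a_1|\le a_2$. Squaring and using the flux relations yields $\tau+2\le(e^{2v}+1)^2$. By Eq. (4), $\tau\ge4\pi b\xi^4/15>16\xi^4$. This proves the last bound in Eq. (8).

**Moment inequalities.** Put $x=1/\xi$, and let angle brackets denote integration against the positive measure $\omega(\xi)\,d\xi/\pi\xi^2$. Then $\phi=\langle\kappa/(1+\kappa x)\rangle$. The moments up to $\langle x^2\rangle$ are finite because $\omega=O(\xi^4)$.

Gao's expansion of the binding energy [9,11] is

$$\kappa^2=T^2(1+g_1T+g_2T^2+\dots),\qquad T=\frac1{\lambda-1}=\tan\phi,$$

with $g_1=2m_1$ and $g_2=\tfrac54g_1^2-2$. Inverting it gives $\phi=\kappa-m_1\kappa^2+\tfrac23\kappa^3+\dots$, so

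$$\langle1\rangle=1,\qquad\langle x\rangle=m_1,\qquad\langle x^2\rangle=\tfrac23 .$$

On the collision axis,

$$u=\Big\langle\frac{Ex}{1+Ex^2}\Big\rangle,\qquad v=\Big\langle\frac{k}{1+Ex^2}\Big\rangle .$$

The upper bounds in Eq. (8) are immediate. The bound $v\ge v_-\equiv k/(1+2E/3)$ is Jensen's inequality.

Let a dot denote $d/dE$. Differentiation gives

$$0<\dot u=\Big\langle\frac{x}{(1+Ex^2)^2}\Big\rangle<m_1,\qquad\dot u\le\frac{3\sqrt3}{16k},\qquad|\dot u-i\dot v|\le\frac{v}{2E}.\tag{16}$$

The Cauchy–Schwarz inequality gives $u^2\le v(k-v)$. With $\eta=u^2/v^2$, this implies

$$1+\eta\le k/v\le1+2E/3.\tag{17}$$

Finally, $(1-z)/(1+z)^2\ge(1-z)/4$ for $z\ge0$, so

$$2k\dot v=\Big\langle\frac{1-Ex^2}{(1+Ex^2)^2}\Big\rangle\ge\frac{1-2E/3}{4}.\tag{18}$$

**Proof of the slope inequality.** Define $p=\cos u+t\sin u$ and $q=t\cos u-\sin u$. Put

$$w=\cos\phi+t\sin\phi=p\cosh v-iq\sinh v,\qquad|w|^2=p^2+(1+t^2)\sinh^2v .$$

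Differentiating Eq. (6) gives

$$F=\operatorname{Re}\frac{\dot u-i\dot v}{w^2}=\frac{\dot u\operatorname{Re}w^2+2\dot v\,pq\cosh v\sinh v}{|w|^4}.\tag{19}$$

As $E\to0$, we have $\dot u\to m_1$, $2\dot v\sinh v\to1$ and $w\to1$. Hence $F(0)=m_1+t$. At any energy, Eq. (16) gives

$$|F|\le\frac{v}{2E(1+t^2)\sinh^2v}.\tag{20}$$

This proves Eq. (11) and shows that $F\to0$ at high energy.

For $E\ge3/2$, Eq. (8) gives $e^{2v}>5$. The function $v/\sinh^2v$ is decreasing, so it is below 1.01 there. Equation (20) then gives $|F|<0.34<m_1$.

For $0<E\le3/2$, Eqs. (17) and (18) give

$$\eta\le1,\qquad\dot v\ge0,\qquad0<u\le v\le k<\pi/2 .$$

Three cases remain.

*(i) $t\ge0$.* Here $p\ge\cos u>0$ and $q\le t$, and

$$|w|^2\ge\cos^2u+\sinh^2v\ge1+(1-\eta)v^2\ge1 .$$

The first term of Eq. (19) is therefore less than $m_1$. In the second term we use $p\cosh v\le|w|$ and $2\dot v\le v/E\le1/[v(1+\eta)^2]$. That term is then at most

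$$t\,\frac{\sinh v}{v\,(1+\eta)^2|w|^3}.$$

Since $v^2\le3/2$,

$$(1+\eta)^2|w|^3\ge1+2\eta+(1-\eta)v^2\ge1+v^2\ge\frac{\sinh v}{v}.$$

Hence $F<m_1+t$.

*(ii) $t<0$ and $p<0$.* Here $|t|>\cot u$, so $1+t^2>1/\sin^2u$. Equations (17) and (20) give $|F|\le v\eta/2E\le v/3<0.41<m_1$.

*(iii) $t<0$ and $p\ge0$.* Now $q<0$, so $F\le\dot u/|w|^2$. Minimizing $|w|^2$ over all real $t$ gives

$$|w|^2\ge\frac{1+\sinh^2v}{1+\sin^2u/\sinh^2v}\ge\frac{1+v^2}{1+\eta}.$$

If $E\le2/3$, then $m_1(1+2E/3)^2<1$, so $u\le m_1E\le v_-^2\le v^2$. Thus $\eta\le v^2$ and $|w|\ge1$, which gives $F<m_1$.

If $2/3\le E\le3/2$, then $v_->0.565$. Equations (16) and (17) give

$$F\le\frac{3\sqrt3}{16\,v_-(1+v_-^2)}<0.44<m_1 .$$

This proves Eq. (9). For $t\ge0$ it gives $\sup F=m_1+t$, and hence Eq. (10). For $t<0$ and $s_{\rm res}\le1/m_1$, the trajectory is monotonic and Eq. (10) fails, so the equivalence holds there too.

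**Reversal at large strength.** Equation (7) gives $|\phi(\kappa)|\le\phi(|\kappa|)/\cos(\tfrac12\arg\kappa)$. The functions $\Lambda^{-2/3}\phi(\Lambda\kappa)$ are thus locally bounded on the cut plane as $\Lambda\to\infty$. By Vitali's theorem, the law $\phi\sim C\kappa^{2/3}$ extends from the positive axis to $\kappa=-ik$. Hence $u,v\to\infty$ with $E$.

The right side of Eq. (12) then changes sign infinitely often, so $F>0$ at some energy for every $t$. The critical strength $1/\sup F$ is therefore always finite.

**Data availability.** No experimental or simulated data were generated. All numerical values follow by arithmetic from the formulas above and the cited parameters.
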